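\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\DeclareMathOperator{\Wr}{Wr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\epsilon}

\title{Jacobi's identity and Wronskians for the Ohyama polynomials:\\
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Wronskian formula of Harrow and Hone for the
Ohyama polynomials, which encode the algebraic solutions of the
Painlev\'e III ($D_7$) equation. We show that raising the index of the last
entry of the Wronskian amounts to applying a first order differential
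operator to it. Jacobi's identity then becomes the recurrence that defines
the polynomials. No B\"acklund or Darboux transformations are needed. As a
by-product, we obtain Hankel determinants which show that the polynomials
have integer coefficients.
\end{abstract}

\section{Introduction}

The link between determinants and the Toda equation goes back to Darboux.
For a Hankel determinant built from the successive derivatives of one
function, Jacobi's identity between minors is the same thing as the Toda
equation in bilinear form (see \cite{kmnoy}). Many of the polynomials
attached to special solutions of Painlev\'e equations are defined by
recurrences of Toda type, so it is natural to seek determinantal formulae
for them. For the rational solutions of Painlev\'e II, such formulae were
obtained by Kajiwara and Ohta \cite{ko}, and related Wronskians occur in
the work of Adler and Moser on the KdV equation \cite{am}.

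This article concerns the Painlev\'e III ($D_7$) equation
\begin{equation}\label{P3}
\frac{\dd^2P}{\dd z^2}=\frac1P\left(\frac{\dd P}{\dd z}\right)^2
-\frac1z\frac{\dd P}{\dd z}+\frac{2P^2-\beta}{z}-\frac1P .
\end{equation}
For each even integer $\beta$ it has a solution that is rational in
$z^{1/3}$, and these solutions are expressed in terms of the Ohyama
polynomials \cite{okso}. Clarkson \cite{clarkson} raised the problem of
writing the polynomials as determinants. Buckingham and Miller \cite{bm}
gave a Riemann--Hilbert representation of the solutions, and the problem was
then solved by Harrow and Hone \cite{hh}, who found a Wronskian formula.

The proof in \cite{hh}, which is the only one that we know of, has several
stages. The B\"acklund transformations of \eqref{P3} are identified with
Darboux transformations of a Schr\"odinger operator, by a calculation with
the Hamiltonian. Bilinear equations for the tau functions are derived and
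matched with the recurrence for the polynomials. The theory of confluent
Darboux transformations then expresses the tau functions as Wronskians of a
Jordan chain, and the chain is computed by the method of Frobenius.

Our purpose is to show that the formula can be proved without any of these
stages. The new step is a linear identity, Proposition \ref{shift} below,
for the Wronskian with its last entry shifted. Substituting it into Jacobi's
identity gives the defining recurrence at once. The general strategy belongs
to the Wronskian technique of Freeman and Nimmo \cite{fn}. In particular, the
device of evaluating a shifted determinant by summing over both rows and
columns was used for Hankel determinants in \cite{kmnoy} and in \cite{ko},
where it is credited to Ohta and Nakamura. The formula itself, and the chain
of differential equations for its entries, are due to Harrow and Hone.

In the next section we recall the Ohyama polynomials and state the theorem.
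The whole proof is in section \ref{proofsec}, and the only result quoted
there is Jacobi's identity. Section \ref{gensec}, which is not needed for the
proof, derives a Hankel formula from the generating function of the entries,
and we finish with some short conclusions.

\section{Ohyama polynomials and Wronskians}

Throughout, a dot or $\partial$ denotes the derivative with respect to $s$,
and we put $\eps_n=1$ for even $n$ and $\eps_n=0$ for odd $n$. The Ohyama
polynomials $\rho_n(s)$, $n\in\Z$, are defined by $\rho_0=\rho_{\pm1}=1$ and
\begin{equation}\label{rec}
s^{\eps_n}\rho_{n+1}\rho_{n-1}
=(s+n)\rho_n^2-2s\rho_n\ddot\rho_n+2s\dot\rho_n^2-2\rho_n\dot\rho_n .
\end{equation}
After division by $\rho_n^2$, this reads
\begin{equation}\label{logrec}
s^{\eps_n}\,\frac{\rho_{n+1}\rho_{n-1}}{\rho_n^2}
=s+n-2\,\partial\left(\frac{s\dot\rho_n}{\rho_n}\right).
\end{equation}
With $s=3(z/2)^{2/3}$, the algebraic solution of \eqref{P3} for $\beta=2n$ is
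$(3s)^{-1/2}$ times either side of \eqref{logrec} (see \cite{okso,hh}). We
shall use neither this fact nor the fact that the $\rho_n$ are polynomials:
we simply read \eqref{rec} as a recurrence for rational functions.

The entries of the Wronskians involve numbers $A_{m,k}$, which vanish when an
index is negative. They have the boundary values
\begin{equation}\label{Abc}
A_{m,2m}=\left(\frac{3\sqrt3}{2}\right)^m\frac{3^{1/4}}{m!}\quad(m\ge0),
\qquad A_{m,0}=A_{0,k}=0\quad(m,k\ge1),
\end{equation}
and satisfy
\begin{equation}\label{Arec}
\frac{k+1}{3}A_{m,k+1}-A_{m,k}+\frac{3\sqrt3}{k}A_{m-1,k-2}=0
\qquad(m,k\ge1).
\end{equation}
Taking $k=2m-1,\dots,1$ in turn determines all the coefficients of the
polynomials
\begin{equation}\label{Wdef}
W_{\pm(m+1)}=\sum_{k=0}^{2m}A_{m,k}\left(\frac{\pm s}{3}\right)^k,
\qquad m\ge0 .
\end{equation}
We write $\Wr_z$ and $\Wr_s$ for Wronskians with respect to $z$ and $s$, and
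an empty Wronskian is equal to $1$. Fractional powers are taken to be positive
for $z,s>0$; other branches follow by analytic continuation. The result to be
proved is Theorem 4.7 of \cite{hh}.

\begin{theorem}[Harrow and Hone]\label{main}
Let $n\in\Z$, and write $n=\delta N$ with $N=|n|$ and $\delta=\pm1$. Then,
with $s=3(z/2)^{2/3}$,
\begin{equation}\label{formula}
\rho_n=\begin{cases}
3^{-1/4}\,(s/3)^{(N-1)/4}\,\Wr_z(W_\delta,W_{2\delta},\dots,W_{N\delta})
&\text{for $n$ odd},\\[2pt]
(s/3)^{N/4}\,\Wr_z(W_\delta,W_{2\delta},\dots,W_{N\delta})
&\text{for $n$ even}.
\end{cases}
\end{equation}
\end{theorem}

For example, $W_{\pm1}=3^{1/4}$ and $W_{\pm2}=3^{-1/4}(\tfrac12s^2\pm s)$.
Since $\dd s/\dd z=(3/s)^{1/2}$, the formula gives $\rho_{\pm2}=s\pm1$, in
agreement with \eqref{rec} for $n=\pm1$.

\section{Proof of main theorem}\label{proofsec}

We begin by removing the powers of $3$ from the entries. Define polynomials
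$w_m(s)$, $m\ge0$, by
\begin{equation}\label{wdef}
W_{\delta(m+1)}(s)=3^{1/4-m/2}\,w_m(\delta s),
\end{equation}
so that $w_0=1$, $w_1=\tfrac12s^2+s$ and $\deg w_m=2m$. The first lemma is
the Jordan chain of \cite{hh}, written in the variable $s$.

\begin{lemma}\label{chain}
Let $K=\partial-\partial^2$. Then $Kw_m=s\,w_{m-1}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Write $w_m=\sum_k a_{m,k}s^k$, where $a_{m,k}=3^{m/2-1/4-k}A_{m,k}$ for
$0\le k\le2m$ and $a_{m,k}=0$ otherwise. Comparing coefficients of $s^{k-1}$,
we need
\[
k\,a_{m,k}-k(k+1)\,a_{m,k+1}=a_{m-1,k-2},\qquad 1\le k\le 2m .
\]
For $k<2m$ this is \eqref{Arec}. For $k=2m$ it holds because \eqref{Abc} gives
$a_{m,2m}=1/(2^m m!)$.
\end{proof}

\begin{lemma}\label{ladder}
For each $m\ge0$, the polynomial
\[
q_m=\dot w_{m+1}+2s\dot w_m-s\,w_m
\]
is a linear combination of $w_0,\dots,w_m$ with constant coefficients.
\end{lemma}

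\begin{proof}
We have $q_0=1=w_0$. For $m\ge1$, write $q_m=\dot w_{m+1}+sf$ with
$f=2\dot w_m-w_m$. As $K$ commutes with $\partial$, Lemma \ref{chain} gives
\[
K\dot w_{m+1}=w_m+s\dot w_m,\qquad
Kf=2w_{m-1}+2s\dot w_{m-1}-s\,w_{m-1},\qquad
f-2\dot f=4s\,w_{m-1}-w_m .
\]
Since $K(sf)=sKf+f-2\dot f$, it follows that
\[
Kq_m=s\,(q_{m-1}+6w_{m-1}).
\]
By induction $q_{m-1}+6w_{m-1}=\sum_{j<m}b_jw_j$ with constants $b_j$, so $K$
annihilates $q_m-\sum_{j<m}b_jw_{j+1}$. A polynomial annihilated by $K$ is
constant, that is, a multiple of $w_0$.
\end{proof}

Now set $\tau_0=1$ and, for $N\ge1$,
\[
\tau_N=\Wr_s(w_0,\dots,w_{N-2},w_{N-1}),\qquad
\hat\tau_N=\Wr_s(w_0,\dots,w_{N-2},w_N),
\]
where $\tau_1=w_0$ and $\hat\tau_1=w_1$. No $\tau_N$ is identically zero,
because the $w_m$ are linearly independent polynomials. The key step is to
express $\hat\tau_N$ linearly in terms of $\tau_N$.

\begin{proposition}\label{shift}
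For each $N\ge1$ there is a constant $c_N$ such that
\begin{equation}\label{key}
\hat\tau_N=\left(\tfrac12s^2+Ns+c_N\right)\tau_N-2s\,\dot\tau_N .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bw=(w_0,\dots,w_{N-1})$, so that $\tau_N$ is the determinant with rows
$\bw,\partial\bw,\dots,\partial^{N-1}\bw$. For a row vector of polynomials
$\mathbf f=(f_0,\dots,f_{N-1})$, put
\[
\Delta(\mathbf f)=\frac{\dd}{\dd t}\,
\Wr_s(w_0+tf_0,\dots,w_{N-1}+tf_{N-1})\Big|_{t=0},
\]
which is linear in $\mathbf f$ over the constants. We can differentiate the
determinant \emph{by columns}, replacing each $w_m$ in turn by $f_m$ and
summing, or \emph{by rows}, replacing each $\partial^i\bw$ in turn by
$\partial^i\mathbf f$ and summing. We apply $\Delta$ to the identity
\begin{equation}\label{split}
(w_1,\dots,w_N)=\mathbf q+s\bw-2s\dot\bw+\mathbf g,
\end{equation}
where $\mathbf q$ and $\mathbf g$ have components $q_m$ and
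$g_m=w_{m+1}-\dot w_{m+1}$ for $0\le m<N$.

By columns, $\Delta(w_1,\dots,w_N)=\hat\tau_N$, since every term but the last
has a repeated column. Also by columns, Lemma \ref{ladder} shows that
$\Delta(\mathbf q)$ is a constant multiple of $\tau_N$.

By rows, the formulae
$\partial^i(s\bw)=s\,\partial^i\bw+i\,\partial^{i-1}\bw$ and
$\partial^i(s\dot\bw)=s\,\partial^{i+1}\bw+i\,\partial^i\bw$ give
\[
\Delta(s\bw)=Ns\,\tau_N,\qquad
\Delta(s\dot\bw)=s\,\dot\tau_N+\tbinom N2\tau_N .
\]
Finally, $\dot{\mathbf g}=s\bw$ by Lemma \ref{chain}. Hence for $i\ge1$ the
vector $\partial^i\mathbf g$ is a combination of the rows $\partial^j\bw$ with
$j<i$, and only the top row contributes to $\Delta(\mathbf g)$. Since $w_0=1$,
the first column vanishes below its top entry, and expanding along it yields
\[
\Delta(\mathbf g)=g_0\,\tau_N=\left(\tfrac12s^2-1\right)\tau_N .
\]
Combining these values according to \eqref{split} gives \eqref{key}.
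\end{proof}

\begin{remark}
For $N=2$ we have $w_2=\tfrac18s^4+\tfrac56s^3+\tfrac52s^2+5s$ and
$\tau_2=s+1$, and \eqref{key} reads
\[
\hat\tau_2=\dot w_2=\left(\tfrac12s^2+2s+5\right)(s+1)-2s .
\]
We never need the value of $c_N$, as the next step differentiates it away.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be a square matrix with rows and columns numbered $0,\dots,N$, where
$N\ge1$. Let $X^i_j$ be the minor that omits row $i$ and column $j$, and let
$Y$ be the minor that omits the last two rows and columns (with $Y=1$ if
$N=1$). Jacobi's identity (see e.g.\ \cite{kmnoy}) states that
\[
Y\det X=X^N_N\,X^{N-1}_{N-1}-X^{N-1}_N\,X^N_{N-1}.
\]
Take $X=(\partial^iw_j)$. Differentiating a Wronskian raises the order of its
last row by one, so the identity becomes
$\tau_{N-1}\tau_{N+1}=\tau_N\,\partial\hat\tau_N-\dot\tau_N\,\hat\tau_N$.
Dividing by $\tau_N^2$ and using \eqref{key}, we obtain
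\begin{equation}\label{toda}
\frac{\tau_{N+1}\tau_{N-1}}{\tau_N^2}
=\partial\left(\frac{\hat\tau_N}{\tau_N}\right)
=s+N-2\,\partial\left(\frac{s\dot\tau_N}{\tau_N}\right).
\end{equation}

It remains to restore the prefactors and the sign $\delta$. Let $R_n$ be the
right-hand side of \eqref{formula}, and put $M=\binom N2$. For either parity,
the prefactor in \eqref{formula} is $3^{-N/4}s^{(N-1+\eps_N)/4}$. The operator
$(\dd/\dd z)^i$ equals $(3/s)^{i/2}\partial^i$ plus terms of lower order, so
$\Wr_z=(3/s)^{M/2}\Wr_s$. By \eqref{wdef},
\[
\Wr_s(W_\delta,\dots,W_{N\delta})=3^{N/4-M/2}\,\delta^M\,\tau_N(\delta s).
\]
The powers of $3$ cancel, leaving
\begin{equation}\label{Rtau}
R_{\delta N}(s)=\delta^{\binom N2}\,s^{-e_N}\,\tau_N(\delta s),
\qquad e_N=\tfrac14\left((N-1)^2-\eps_N\right)\in\Z,\qquad N\ge0 .
\end{equation}
The second differences of $\binom N2$ and $e_N$ are $1$ and $\eps_N$,
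respectively. Thus, for $n=\delta N\neq0$ and $h=s\dot\tau_N/\tau_N$,
equation \eqref{toda} gives
\[
s^{\eps_n}\,\frac{R_{n+1}R_{n-1}}{R_n^2}
=\delta\,\frac{\tau_{N+1}\tau_{N-1}}{\tau_N^2}(\delta s)
=s+n-2\delta\,\dot h(\delta s)
=s+n-2\,\partial\left(\frac{s\dot R_n}{R_n}\right),
\]
where the last step uses $s\dot R_n/R_n=h(\delta s)-e_N$. This is
\eqref{logrec}. Moreover, $R_0=R_{\pm1}=1$ and no $R_n$ is identically zero, so
the recurrence determines $R_{n+\delta}$ from $R_n$ and $R_{n-\delta}$. Hence
$R_n=\rho_n$ for all $n\in\Z$.
\end{proof}

\begin{remark}
The combination $q_m$ is suggested by the Lax pair for \eqref{P3} in section 6
of \cite{hh} (see also \cite{bm}). Lemma \ref{chain} corresponds to the
Schr\"odinger equation in that pair, and Lemma \ref{ladder} is a weak form of
the equation in the spectral parameter. The weak form is all that we need, and
it requires no special normalization of the $w_m$.
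\end{remark}

\section{Generating function and Hankel determinants}\label{gensec}

It was proved in \cite{okso} that $\rho_n\in\Z[s]$, but as noted in \cite{hh},
this is not evident from \eqref{formula}. Here we recover it from
\eqref{Rtau}. Define polynomials $r_k$ by
\begin{equation}\label{rrec}
r_1=s+1,\qquad r_k-\dot r_k=\sum_{i=1}^{k-1}r_i\,r_{k-i}\quad(k\ge2).
\end{equation}
On polynomials, $1-\partial$ has the inverse $1+\partial+\partial^2+\cdots$, so
each $r_k$ is uniquely determined and lies in $\Z[s]$.

\begin{corollary}\label{hankel}
For $k\ge1$,
\[
\rho_{2k}=\det(r_{i+j-1})_{1\le i,j\le k},\qquad
\rho_{2k+1}=\det(r_{i+j})_{1\le i,j\le k}.
\]
Consequently $\rho_n\in\Z[s]$ for all $n\in\Z$.
\end{corollary}

\begin{proof}
By Lemma \ref{chain}, the formal series $F=\sum_{m\ge0}w_m\lambda^m$ satisfies
$\ddot F=\dot F-\lambda sF$. Hence $r=\dot F/F$ has no constant term in
$\lambda$ and satisfies $r-\dot r=\lambda s+r^2$, which means that
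$r=\sum_{k\ge1}r_k\lambda^k$.

Identify a series with the row of its coefficients of
$\lambda^0,\dots,\lambda^{N-1}$, so that $\tau_N$ has the rows $\partial^iF$,
$0\le i<N$. Put $G_{2l}=\lambda^lF$ and $G_{2l+1}=\lambda^l\dot F$. Then
$\dot G_{2l}=G_{2l+1}$ and $\dot G_{2l+1}=G_{2l+1}-sG_{2l+2}$. By induction,
$\partial^iF$ equals $(-s)^{\lfloor i/2\rfloor}G_i$ plus a combination of the
$G_j$ with $j<i$, with coefficients in $\Z[s]$. Also
$\sum_{i<N}\lfloor i/2\rfloor=e_N$, and dividing every row by $F$ is a
unitriangular operation on the columns. Therefore $\rho_N=s^{-e_N}\tau_N$ is
$(-1)^{e_N}$ times the determinant whose rows are the first $N$ of the series
\[
1,\quad r,\quad\lambda,\quad\lambda r,\quad\lambda^2,\quad\lambda^2r,\quad\dots
\]
With $k=\lfloor N/2\rfloor$, rearrange these rows in the order
$1,\lambda,\dots,\lambda^{N-k-1},\lambda^{k-1}r,\dots,\lambda r,r$. This takes
$\sum_{l=0}^{k-1}(N-2l-2)=e_N$ transpositions, which cancels the sign. The new
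matrix is block triangular, and its diagonal blocks are an identity matrix and
$(r_{i+j-1+N-2k})_{1\le i,j\le k}$. This proves the two formulae. For negative
indices, \eqref{Rtau} gives $\rho_{-N}(s)=\pm\rho_N(-s)$.
\end{proof}

For instance, $r_2=s^2+4s+5=\rho_3$ and $r_3=2(s^3+8s^2+25s+30)$, so that
\[
\rho_4=r_1r_3-r_2^2=s^4+10s^3+40s^2+70s+35 .
\]

\begin{remark}
The last step of the proof is the classical passage from Hurwitz to Hankel
determinants \cite[Chapter XV]{gantmacher}. Hankel formulae for general
solutions of the Toda equation are given in \cite{kmnoy}, and a Hankel formula
for the algebraic solutions of \eqref{P3} is announced in the conclusions of
\cite{hh}. We have not seen the latter, and make no claim of priority for
Corollary \ref{hankel}.
\end{remark}

\section{Conclusions}

The Wronskian formula for the Ohyama polynomials follows from Jacobi's identity
and the linear relation \eqref{key}. The terms $s$, $n$ and
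$-2\partial(s\dot\rho_n/\rho_n)$ in the recurrence \eqref{logrec} come,
respectively, from the terms $\mathbf g$, $s\bw$ and $-2s\dot\bw$ in
\eqref{split}. The dependence on the parity of $n$ comes only from the power of
$s$ that is removed from the Wronskian. It would be interesting to know whether
Lemma \ref{ladder} has equally simple analogues for the polynomials associated
with other Painlev\'e equations.

\begin{thebibliography}{9}

\bibitem{am} M.~Adler and J.~Moser, On a class of polynomials connected with
the Korteweg--de Vries equation, \emph{Commun. Math. Phys.} \textbf{61} (1978)
1--30.

\bibitem{bm} R.J.~Buckingham and P.D.~Miller, On the algebraic solutions of the
Painlev\'e-III (D7) equation, \emph{Physica D} \textbf{441} (2022) 133493;
arXiv:2202.04217.

\bibitem{clarkson} P.A.~Clarkson, The third Painlev\'e equation and associated
special polynomials, \emph{J. Phys. A} \textbf{36} (2003) 9507--9532.

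\bibitem{fn} N.C.~Freeman and J.J.C.~Nimmo, Soliton solutions of the
Korteweg--de Vries and Kadomtsev--Petviashvili equations: the Wronskian
technique, \emph{Phys. Lett. A} \textbf{95} (1983) 1--3.

\bibitem{gantmacher} F.R.~Gantmacher, \emph{The Theory of Matrices}, vol.~2,
Chelsea, New York, 1959.

\bibitem{hh} J.W.E.~Harrow and A.N.W.~Hone, Confluent Darboux transformations
and Wronskians for algebraic solutions of the Painlev\'e III ($D_7$) equation,
arXiv:2503.12696 (2025).

\bibitem{kmnoy} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada,
Determinant formulas for the Toda and discrete Toda equations,
\emph{Funkcial. Ekvac.} \textbf{44} (2001) 291--307; arXiv:solv-int/9908007.

\bibitem{ko} K.~Kajiwara and Y.~Ohta, Determinant structure of the rational
solutions for the Painlev\'e II equation, \emph{J. Math. Phys.} \textbf{37}
(1996) 4693--4704; arXiv:solv-int/9607002.

\bibitem{okso} Y.~Ohyama, H.~Kawamuko, H.~Sakai and K.~Okamoto, Studies on the
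Painlev\'e equations, V, Third Painlev\'e equations of special type
$P_{\rm III}(D_7)$ and $P_{\rm III}(D_8)$, \emph{J. Math. Sci. Univ. Tokyo}
\textbf{13} (2006) 145--204.

\end{thebibliography}

\end{document}
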